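\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\partial}
\newcommand{\CL}{\mathop{\rm CL}\nolimits}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\E}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fB}{\mathfrak B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
{\theoremstyle{definition}\newtheorem{example}{Example}}

\begin{document}

\noindent{\LARGE\bf Sharp Bounds on the Number of Conservation\\ Laws of Evolution Equations\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider scalar evolution equations of any order $n\ge2$ in two independent variables. For even $n$, an equation has at most $n$ independent local conservation laws unless a contact transformation linearizes it, and we give the normal form of every equation with at least $n/2+2$ of them. For odd $n$, there are at most $n+2$ independent conservation laws of density order at most one, unless the equation belongs to one of two explicit linearizable classes. All these bounds are sharp. We also describe all equations with infinitely many conservation laws of bounded order.
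\end{abstract}

\section{Introduction}

Conservation laws provide a priori estimates, potentials and tests of integrability, and a nonlinear equation usually has very few of them. It is natural to ask how many it can have, and what it looks like when it has many. We address both questions for an equation $\E$ of the form
\begin{equation}\label{eq}
u_t=F(t,x,u_0,\dots,u_n),\qquad n\ge2,\quad F_{u_n}\ne0,
\end{equation}
where $u_j=\p^ju/\p x^j$.

For $n=2$ the answer is due to Bryant and Griffiths \cite{BG} and, when $F$ depends on $t$, to Popovych and Samoilenko \cite{PSa}. The space of conservation laws has dimension $0$, $1$, $2$ or $\infty$, and the last case occurs exactly for linearizable equations. Third-order equations were studied by Foltinek \cite{Fo} and Wang \cite{Wa}. For arbitrary $n$, Popovych and Sergyeyev \cite[Theorems 1 and 2]{PS} showed that one conservation law of density order at most one can be given the characteristic $1$, and that two of density order zero can be given the characteristics $1$ and $x$. (The first fact is traced in \cite{PB} to Svinolupov.) They also described the conservation laws of linear equations. The form of equations with prescribed conservation laws is treated in \cite{PB}. For contact symmetries, the dichotomy between finite dimension and linearizability is due to Magadeev \cite{Ma}.

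Here we pass from one or two conservation laws to any number of them. Theorem~\ref{even} shows that for even $n$, as soon as there are $n/2+2$ conservation laws of whatever orders, \emph{all} their characteristics can be made functions of $t$ and $x$ at once. This gives normal forms and extends the Bryant--Griffiths theorem to every even order. Theorem~\ref{odd} is the counterpart for odd $n$ and the low-order conservation laws considered in \cite{PS}. Theorem~\ref{inf} classifies the equations with infinitely many conservation laws of bounded order. The introduction of \cite{PB} mentions a classification of conservation laws of even-order equations. We have not seen that work; it may overlap with Theorem~\ref{even}, and we claim no priority over it.

Below, $D$ and $D_t$ are the total derivatives in $x$ and $t$ restricted to $\E$, and $F_i=F_{u_i}$, $F_{ij}=F_{u_iu_j}$. We write $f\simeq g$ if $f-g\in\mathop{\rm Im}D$. The Fr\'echet derivative of $f$ is $f_*$, and $\dagger$ denotes the formal adjoint. A conservation law is the class of a density $\rho$ with $D_t\rho\simeq0$. It is determined by its characteristic $\gamma=\delta\rho/\delta u$, which satisfies $D_t\gamma+F_*^\dagger\gamma=0$ \cite{Ol}. Its density order is the least order of a density in the class, and equals $\frac12\ord\gamma$. We denote by $\CL(\E)$ the space of conservation laws, and by $\CL_m(\E)$ the subspace of those of density order at most $m$.

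\section{Transformations and linearizable equations}

All functions are real analytic. Conservation laws are considered on a fixed connected domain of the jet space. Transformations and normal forms are local near a generic point, and we shrink the domain whenever necessary.

We use contact transformations $\tilde t=t$, $\tilde x=X(t,x,u,u_1)$, $\tilde u=U(t,x,u,u_1)$. They preserve the class \eqref{eq}, replace $D$ by $D/DX$ and $F_n$ by $F_n(DX)^n$, and multiply all characteristics by a common factor. For a point transformation this factor is $1/(X_xU_u-X_uU_x)$. The space $\CL_m$ is contact invariant for $m\ge1$, and $\CL_0$ is point invariant. Put $\p=\p_{u_1}$ and $\mathsf D=\p_x+u_1\p_u$. We need two further facts.
\begin{itemize}
\item[(T1)] A nonzero vector field $\alpha\p+\beta\mathsf D$, with $\alpha,\beta$ of order at most one, becomes proportional to $\p$ if two of its first integrals are taken as $X$ and $U$. In particular, any $y$ with $\ord y\le1$ and $Dy\ne0$ can be taken as $X$.
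\item[(T2)] A nonzero element of $\CL_1(\E)$ has characteristic $1$ after a contact transformation \cite[Theorem 1]{PS}.
\end{itemize}

The letters $\fF$ and $\fB$ always denote linear ordinary differential operators whose coefficients depend only on the independent variables. We distinguish three types of linearizable equations.
\begin{itemize}
\item[I.] $\E$ is contact equivalent to a linear equation $u_t=\fF u$. An inhomogeneous term can always be removed by subtracting a solution.
\item[II.] $\E$ is contact equivalent to $u_t=D^{-1}(2w\,\fF w)$, where $w=\sqrt{u_1}$ and $\fF^\dagger=-\fF$. This is the potential equation of $w_t=\fF w$ for the density $w^2$.
\item[III.] There are differential functions $y,p,w$ such that $t,y,p,w,w_y,w_{yy},\dots$ are coordinates on the jet space, in which $\E$ becomes the system $w_t=\fF w$, $p_y=\varrho$, $p_t=-\sigma$. Here $(\varrho,\sigma)$ is a conserved vector of $w_t=\fF w$ of density order exactly one.
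\end{itemize}
If $v$ solves the adjoint equation $v_t+\fF^\dagger v=0$, then $vu$ is conserved in type I and $v\sqrt{u_1}$ in type II. Hence $\dim\CL_1=\infty$ for both types.

\section{Auxiliary results on conservation laws}

Let $K$ be the field of meromorphic differential functions and $K_0=\ker D$ the subfield of functions of $t$. Angle brackets denote spans over $K$. A \emph{family} is a column $\rho$ of $N$ densities whose characteristics are independent over $K_0$. Independent conservation laws form a family: applying $D_t+F_*^\dagger$ to a shortest relation $\gamma^1+\sum c_i(t)\gamma^i=0$ shows that the $c_i$ are constants. For a family with column of characteristics $\gamma$, put
\[
O_k=\langle\gamma,D\gamma,\dots,D^{k-1}\gamma\rangle\subset K^N .
\]
By the Wronskian criterion, $O_N=K^N$. Thus \emph{a $D$-invariant subspace containing $\gamma$ has dimension $N$, and no nonzero operator of order less than $N$ annihilates $\gamma$.}

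The first lemma is a version of the Darboux representation used in \cite{PB}.

\begin{lemma}\label{darb}
Let $v(t,x)$ be a column of $N$ functions independent over $K_0$, and let $L$ be the monic operator of order $N$ with $Lv=0$. For every column $z(t,x)$ there is a unique $\fB_z$ of order less than $N$ with $\fB_z^\dagger v=z$. If $z=z(t)\ne0$, its order is $N-1$. If $vG\simeq\sum z_i\varphi_i$ with $G,\varphi_i\in K$, then $G=\sum\fB_{z_i}\varphi_i+L^\dagger H$ for some $H\in K$.
\end{lemma}

\begin{proof}
The first claim is Cramer's rule, and the second follows from $D\fB_z^\dagger v=0$. For the third we may assume $vG\simeq0$. Then $v^1G=DG_1$ and $(v^i/v^1)_xG_1\simeq0$ for $i\ge2$. Induction on $N$ produces the adjoint of the standard factorization of $L$.
\end{proof}

Let $\xi$ be a test function, $\xi_j=D^j\xi$, and $f''=\sum f_{u_iu_j}\xi_i\xi_j$. Integration by parts reduces every quadratic form in the $\xi_j$ to a unique diagonal one. The term $f\xi_i\xi_j$, $i\le j$, contributes a multiple of $(D^{i+j-2l}f)\xi_l^2$ for $i\le l\le(i+j)/2$. The highest contributions are
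\[
f\xi_i\xi_{i+2q}\to(-1)^qf\xi_{i+q}^2,\qquad
f\xi_i\xi_{i+2q+1}\to(-1)^{q+1}\tfrac{2q+1}2(Df)\xi_{i+q}^2 .
\]
For $\ord\rho\le m$ write $\rho''\simeq\sum_{j\le m}g_j\xi_j^2$ and $h=g_m=\rho_{u_mu_m}$. Then
\begin{equation}\label{hess}
\gamma_*=\sum_j(-D)^j\circ g_jD^j=(-1)^m\bigl(hD^{2m}+m(Dh)D^{2m-1}+\cdots\bigr).
\end{equation}
Likewise $\gamma F''\simeq\sum(Q_l\gamma)\xi_l^2$, where $Q_l\in K[D]$ depends only on $F$ and has order at most $n-l$. If $D_t\rho\simeq\rho^\flat$, the second variation of this relation is
\begin{equation}\label{master}
\sum_j(D_tg_j)\xi_j^2+2\sum_jg_j\xi_jD^j(F_*\xi)+\sum_l(Q_l\gamma)\xi_l^2\simeq\sum_lg^\flat_l\xi_l^2 .
\end{equation}
Its coefficient of $\xi_{m+q}^2$ gives
\begin{align}
2F_nh&=(-1)^{q+1}(Q_{m+q}\gamma-g^\flat_{m+q}),&& n=2q,\label{Re}\\
nF_n(D-c_m)h&=(-1)^{q}(Q_{m+q}\gamma-g^\flat_{m+q}),&& n=2q+1,\label{Ro}
\end{align}
where
\[
c_j=\frac{2F_{n-1}+(2j-n)DF_n}{nF_n}.
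\]

The next lemma involves no equation at all.

\begin{lemma}\label{key}
Consider a family of order at most $m$.
\begin{itemize}
\item[\rm(a)] If $h\ne0$ and the least $k$ with $h\in O_k$ is less than $N$, then $m+k\le2$.
\item[\rm(b)] If $m=0$, $N\ge2$ and $\gamma,\gamma_x,\gamma_u$ are dependent, in particular if $h\in O_2$, then after a point transformation $\gamma=(1,x,v^3(t,x),\dots,v^N(t,x))$.
\item[\rm(c)] If $m=1$, $h\in O_1$ and the densities are conserved, then after a contact transformation they all have density order zero.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Write $h=B\gamma$, where $B$ has order $k-1$ and leading coefficient $b$. Taking the Fr\'echet derivative, we see that all coefficients of $h_*-B\circ\gamma_*$ lie in $O_k$. Suppose $m+k>2$. Then $2m+k-2>m\ge\ord h$, so $h_*$ does not contribute to the coefficient of $D^{2m+k-2}$. By \eqref{hess}, this coefficient is $\pm b(k+m-1)Dh$ modulo $Kh$. Hence $Dh\in O_k$, and so $D^k\gamma\in O_k$. This contradicts $k<N$.

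(b) The ratios $\gamma^i/\gamma^1$ have Jacobian of rank one with respect to $(x,u)$. They are therefore functions of $t$ and $X=\gamma^2/\gamma^1$. As in \cite[Theorem 2]{PS}, choose $U$ with $X_xU_u-X_uU_x=\gamma^1$.

(c) Since $\gamma_{u_2}=-h\in K\gamma$, the ratios $\gamma^i/\gamma^1$ have order at most one. After applying (T2) to $\gamma^1$, they are the new characteristics. The order of a characteristic is even, so it is zero.
\end{proof}

\section{Equations of even order}

\begin{theorem}\label{even}
Let $n=2q$ and $N=\dim\CL(\E)$.
\begin{itemize}
\item[\rm(i)] If $N\ge q+2$, a contact transformation makes all characteristics functions of $t$ and $x$.
\item[\rm(ii)] $N>n$ if and only if $\E$ is of type I. Thus $N\in\{0,1,\dots,n,\infty\}$.
\item[\rm(iii)] If $q+2\le N\le n$, then $\E$ is contact equivalent to
\begin{equation}\label{nf}
u_t=\fF u+L^\dagger H(t,x,u_0,\dots,u_{n-N}).
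\end{equation}
Here $v=(1,x,v^3(t,x),\dots,v^N(t,x))$ is the column of characteristics, $L$ is the monic operator of order $N$ with $Lv=0$, and $\fF=-\fB_{v_t}$. Conversely, every equation \eqref{nf} admits the characteristics $v$.
\item[\rm(iv)] If $\E$ has a conservation law of density order $m\ge2$, then $N\le q-m+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Take a family of $N'\le N$ conservation laws, and let $m$ be their largest density order. By \eqref{Re}, $h\in O_{q-m+1}$. If $m\ge2$, Lemma~\ref{key}(a) forces $N'\le q-m+1$. This proves (iv).

Let $N'\ge q+2$. Then $m\le1$. If $m=1$, parts (a) and (c) of Lemma~\ref{key} reduce $m$ to zero. Apply \eqref{Re} again in the new variables. Parts (a) and (b) then give $\rho\simeq v(t,x)u$.

Now $vF\simeq-v_tu$, so Lemma~\ref{darb} gives $F=\fF u+L^\dagger H$ with $\ord\fF<N'=\ord L$. If $H=H(t,x)$, the equation is of type I. Otherwise $n=N'+\ord H\ge N'$. Taking $N'=n+1\ge q+2$ proves (ii), and taking $N'=N$ proves (i) and (iii) for finite $N$. For a linear equation all $Q_l$ vanish, so \eqref{Re} gives (i) for $N=\infty$. The converse in (iii) follows by integration by parts.
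\end{proof}

\section{Low-order conservation laws of equations of odd order}

Let $n=2q+1$. Relation \eqref{Ro} now controls $Dh$ instead of $h$, so we put $P_k=O_k+Kh$.

\begin{lemma}\label{euler}
Let $m\in\{0,1\}$, and let $k$ be the least integer with $Dh\in P_k$. If $k+m\ge4$, then $N\le2k+3m-2$.
\end{lemma}

\begin{proof}
Write $(D-c)h=B\gamma$, where $B$ has order $k-1$ and leading coefficient $b$. Then $DP_i\subset P_{i+1}$ for $i\ge k-1$, and $D^ih\equiv bD^{k+i-2}\gamma\bmod P_{k+i-2}$ for $i\ge1$. Put $s=2m+k-1$ and $j=k+s-2$. All coefficients of
\[
\Theta=(D-c)\circ h_*-B\circ\gamma_*=\sum_{l\le s}\Theta_lD^l
\]
lie in $P_k$. Since $s-1>m+1$, formula \eqref{hess} gives, with a common sign, $\Theta_s=\pm bh$ and $\Theta_{s-1}\equiv\pm b(k+m-1)Dh\bmod Kh$.

Adjoin a symbol $\psi$ with $D\psi=-c\psi$. On the one hand,
\[
\psi^{-1}\Theta^\dagger\psi=-\psi^{-1}\gamma_*B^\dagger\psi\in\langle h,Dh,\gamma_u\rangle .
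\]
On the other hand,
\[
\psi^{-1}\Theta^\dagger\psi=\psi^{-1}\sum_l(-D)^l(\Theta_l\psi)\equiv\pm b^2(k+m-2)D^j\gamma\bmod P_j .
\]
Hence $D^j\gamma\in P_j+K\gamma_u$. If $D^j\gamma\in P_j$, which is automatic for $m=0$, then $P_j$ is $D$-invariant and $N\le j+1=2k+2m-2$.

Otherwise $m=1$, $j=2k-1$, and $\gamma_u=B'\gamma+c'h$ with $\ord B'=j$. Differentiate this relation with respect to $u_{j-1}$, on which $\gamma_u$ and $h$ do not depend. The derivative of $D^i\gamma$ is the coefficient of $D^{j-1}$ in $D^i\circ(\gamma_u-D\circ hD)$. For $i<j$ it lies in $\langle\gamma_u,h,Dh,D^2h\rangle\subset P_{j+1}$. For $i=j$ it equals $jD\gamma_u-\binom{j+1}3D^3h$. As $D^3h\in P_{k+2}\subset P_{j+1}$, we obtain $D\gamma_u\in P_{j+1}$. So $P_{j+1}$ is $D$-invariant and $N\le2k+1$.
\end{proof}

The remaining values of $k$ are handled by classical arguments of projective differential geometry; compare \cite{GH}.

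\begin{lemma}\label{zero}
Let $m=0$, $N\ge n+2$ and $Dh\in P_{q+2}$. After a point transformation and a change of basis over $K_0$, one of the following holds.
\begin{itemize}
\item[\rm(A)] All the densities, with at most one exception, have the form $v^i(t,x)u$.
\item[\rm(B)] $\rho\simeq v(t,x)\,(u_1+A(t,x,u))$ with $A_{uu}\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{key}(b) we may assume that $T=\langle\gamma,\gamma_x,\gamma_u\rangle=P_2$ has dimension three. Lemma~\ref{euler} gives $Dh\in P_3$. Modulo $T$ we have
\begin{equation}\label{S}
D^2\gamma\equiv S:=\gamma_{xx}+2u_1\gamma_{xu}+u_1^2\gamma_{uu},\qquad Dh\equiv\tfrac12\p S .
\end{equation}
These vectors are proportional for all $u_1$, so $S\equiv S_0\nu$. Here $\nu\notin T$ has order zero, and $S_0\ne0$ is a scalar quadratic form on the $(x,u)$-plane, evaluated at $(1,u_1)$.

Suppose $S_0$ is nondegenerate, and let $X_1,X_2$ be a frame diagonalizing it. Then $X_1X_2\gamma\in T$, while $X_1^2\gamma$ and $X_2^2\gamma$ are nonzero multiples of $\nu$ modulo $T$. Commuting derivatives shows that $T+K\nu$ is invariant under $X_1$ and $X_2$. This gives $N\le4$, which is false.

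So $S_0$ has a kernel, which a point transformation makes equal to $\p_u$. Then $\gamma_{uu},\gamma_{xu}\in T$ and $\gamma_{xx}\notin T$. Since $\p_x\gamma_{uu}=\p_u\gamma_{xu}\in T$, we get $\gamma_{uu}\in\ell:=\langle\gamma,\gamma_u\rangle$. Thus the plane $\ell$ does not depend on $u$. The map $\ell\to K^N/\ell$ induced by $\p_x$ has rank one; let $z(t,x)$ span its kernel.

If $z_x\in Kz$, then $\gamma=\alpha v(t,x)+\beta e(t)$, and the new dependent variable $\int\alpha\,du$ gives (A). Otherwise $\gamma=\alpha z-\beta z_x$, and the new dependent variable $\int\beta\,du$ gives (B) with $v=z$.
\end{proof}

\begin{lemma}\label{first}
A family of $N\ge n+3$ conservation laws from $\CL_1(\E)$ can be brought by a contact transformation to one of the following forms.
\begin{itemize}
\item[\rm(C)] $\rho\simeq v(t,x)\varphi(t,x,u,u_1)$ with $\p^2\varphi\ne0$.
\item[\rm(D)] $\rho_{u_1u_1}=\mu\,e(t)$ with a scalar $\mu\in K$, possibly zero.
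\end{itemize}
\end{lemma}

\begin{proof}
Write $\gamma=f-u_2h$, where $f$ and $h$ have order at most one and $\p f=-\mathsf Dh$. By Lemma~\ref{key}(c) we may assume that $\ell=\langle h,f\rangle=\langle\gamma,\gamma_{u_2}\rangle$ is a plane. It is contact invariant.

We first exclude a configuration that will arise twice. Let $(X_1,X_2)$ be either $(\p,\mathsf D)$ or, if $\ell$ does not depend on $u_1$, $(\p_x,\p_u)$. Suppose that $X_i\ell\subset\ell'=\ell+K\nu$ and that the induced pairing $\langle X_1,X_2\rangle\times\ell\to\ell'/\ell$ is nondegenerate. Choose a basis of $\ell$ with
\[
X_1e_1\equiv X_2e_2\equiv0,\qquad X_1e_2\equiv X_2e_1\equiv\nu\pmod\ell .
\]
Put $X_3=[X_1,X_2]$ and $\ell''=\ell'+\langle X_3e_1,X_3e_2\rangle$. Modulo $\ell'$ we have $X_1\nu\equiv X_3e_1$ and $X_2\nu\equiv-X_3e_2$. Modulo $\ell''$ we have $X_iX_3e_j\equiv X_3X_ie_j$, which is $0$ for $i=j$ and $X_3\nu$ otherwise. Finally,
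\[
X_3\nu=X_1X_2\nu-X_2X_1\nu\equiv-2X_3\nu\pmod{\ell''}.
\]
So $\ell''$ is $D$-invariant and $N\le5$, a contradiction.

Now \eqref{Ro} gives $Dh\in P_{q+1}$, and Lemma~\ref{euler} improves this to $Dh\in P_2$. Thus, modulo $\ell$, the vectors
\[
Dh=\mathsf Dh+u_2\p h,\qquad D\gamma\equiv\mathsf Df-2u_2\mathsf Dh-u_2^2\p h
\]
are proportional for all $u_2$. Hence $\p h$, $\mathsf Dh$, $\mathsf Df$ span only a line modulo $\ell$. The pairing must be degenerate, so by (T1) we may assume $\p\ell\subset\ell$. Then $\ell$ does not depend on $u_1$, and $\mathsf Dh=-\p f\in\ell$.

The maps $\ell\to K^N/\ell$ induced by $\p_x$ and $\p_u$ therefore span a nonzero pencil of maps of rank at most one. Such a pencil has a common kernel or a common one-dimensional image. Without a common kernel we would be in the excluded configuration. So $h=\mu z(t,x,u)$ with $z_x,z_u\in\ell$.

If $z_x,z_u\in Kz$, we have (D). Otherwise $z,z_x,z_u$ span $\ell$, and after a point transformation $h=\mu v(t,x)$ and $\ell=\langle v,v_x\rangle$. Choose $\varphi^0$ with $\p^2\varphi^0=\mu$. The characteristic of $\rho-v\varphi^0$ has order zero and lies in $\ell$. Hence $\rho-v\varphi^0\simeq Av+Bv_x\simeq(A-DB)v$ with $A,B$ of order zero. This is (C).
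\end{proof}

\begin{theorem}\label{odd}
Let $n$ be odd. Then $\dim\CL_1(\E)>n+2$ if and only if $\E$ is of type I or II. Moreover, $\dim\CL_0(\E)>n+2$ if and only if $\E$ is point equivalent to a linear equation.
\end{theorem}

\begin{proof}
Only necessity needs proof. Take $n+3$ independent conservation laws and apply Lemma~\ref{first}. For the second assertion we start directly in case (D) with $\mu=0$, and only point transformations will be used.

\medskip\noindent\emph{Step 1: case {\rm(C)} leads to type II.}
Put $G=D_t\varphi$, which has order $n+1$. Since $vG\simeq-v_t\varphi$, Lemma~\ref{darb} gives $G=\fF\varphi+L^\dagger H$, and comparing orders shows that $\ord H=0$. The coefficient of $u_{n+3}$ gives $\alpha(t,x)\p\varphi\pm H_u=0$ for a coefficient $\alpha$ of $\fF$. As $\p^2\varphi\ne0$, we get $H_u=0$. So $D_t\varphi=\fF\varphi+f(t,x)$.

Differentiating this identity with respect to $u_{n+1}$ and $u_n$, we find that $F_n$ and $F_{n-1}-nF_nD\log|\p\varphi|$ depend only on $t,x$. Hence so does $c_1-2D\log|\p\varphi|$. In \eqref{Ro} we have $h=(\p^2\varphi)v$ and $\gamma=\varphi_*^\dagger v$. Both sides are operators of order less than $n+3$ applied to $v$, so the operators coincide. Comparing coefficients gives
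\[
D\log\bigl|\p^2\varphi/(\p\varphi)^3\bigr|+\varphi_u/\p\varphi=c(t,x).
\]
Solve for $u_1=\psi(t,x,u,\varphi)$. The last equation becomes $D\log|\psi_{\varphi\varphi}|=\psi_u+c$, so $\psi_{\varphi\varphi}$ does not depend on $\varphi$. Choose $U(t,x,u)$ with $U_u=e^{\int c\,dx}/\psi_{\varphi\varphi}$. Then $DU=U_x+U_u\psi$ is a quadratic polynomial in $\varphi$ whose coefficients do not depend on $u$.

After affine changes of $U$ and $\varphi$ we may therefore assume that $u_1=w^2$ and $D_tw=\fF w+f(t,x)$. Then $DF=2w(\fF w+f)$, so $F_u$ depends only on $t$. Rescaling $u$ and $w$ by functions of $t$ gives $F_u=0$. Now $w(\fF w+f)$ is a total derivative in the jet variables of $w$. Hence $f=0$ and $\fF^\dagger=-\fF$, and $\E$ is of type II.

\medskip\noindent\emph{Step 2: the setting in case {\rm(D)}.}
Let $W$ be the $K_0$-span of our densities modulo $\mathop{\rm Im}D$. It is $D_t$-invariant. It has a basis consisting either of $n+3$ densities of order zero, or of $n+2$ such densities and a density $\rho^*$ with $\p^2\rho^*=\mu\ne0$. From now on $\rho$, $\gamma$ and $h=\gamma_u$ refer to the family of zero-order densities. Then
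\begin{equation}\label{forced}
D_t\rho\simeq C(t)\rho+\lambda(t)\rho^*,
\end{equation}
where $\lambda=0$ if $\rho^*$ is absent. If $\rho^*$ is present, apply \eqref{Ro} with $m=1$, first to $\rho$ and then to $\rho^*$. This gives
\begin{equation}\label{mu}
Q_{q+1}=0,\qquad D\mu=c_1\mu .
\end{equation}
All of this persists under point transformations.

Next apply \eqref{Ro} with $m=0$ to $\rho$. The term $g_q^\flat$ is zero for $n\ge5$ and equals $\lambda\mu$ for $n=3$. Hence (A) or (B) of Lemma~\ref{zero} holds, except possibly when $n=3$ and $\gamma,\gamma_x,\gamma_u,\lambda$ are independent.

\medskip\noindent\emph{Step 3: the exceptional case.}
Here $\gamma$ has five components. By \eqref{master} and \eqref{mu}, the operators $Q_3=F_{33}$ and $Q_2=F_{22}-2F_{13}-D\circ F_{23}$ vanish. So $\ord F_3\le1$, and $c_1-DF_3/F_3$ has order at most one. By \eqref{mu}, $\mu_0=\mu/F_3$ has order zero. Relation \eqref{Ro} reads
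\begin{equation}\label{n3}
3F_3(D-c_0)\gamma_u+Q_1\gamma=\lambda\mu,\qquad Q_1=F_{13}D^2+\cdots .
\end{equation}
With $T$ and $S$ as in \eqref{S}, it gives $\p(F_3^{2/3}S)\equiv\frac23\mu_0F_3^{2/3}\lambda\bmod T$.

Write $S\equiv S_0\nu+S_1\lambda$, where $\nu,\lambda$ is a basis of $K^5/T$ of order zero. We have $S_0\ne0$, since otherwise $T+K\lambda$ would be $D$-invariant. Then $\p(F_3^{2/3}S_0)=0$ and $\p(S_1/S_0)=2\mu_0/(3S_0)$. The derivative of a rational function has no simple pole, so the quadratic form $S_0$ is degenerate. A point transformation makes its kernel equal to $\p_u$. Then $F_3$ and $\mu$ have order zero, and $\ord Q_1\le1$.

By \eqref{mu}, $c_0=D\log|\mu F_3^{-2/3}|$. Changing $u$ and, if necessary, the sign of $\rho^*$, we arrange that $\mu=F_3^{2/3}$. Now \eqref{n3} splits into
\[
\gamma_{uu}=b\gamma_u+b'\gamma,\qquad \gamma_{xu}=b\gamma_x+b''\gamma+\tfrac13F_3^{-1/3}\lambda,
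\]
with $b,b',b''$ of order zero. Cross-differentiation gives $\p_uF_3=0$, $b'=b_u$ and $b''=b_x$. We may therefore also normalize $F_3=\mu=1$. Then $c_1=0$, so $F_2=0$ and $Q_1=F_{11}$. It follows that $b=0$, $F_{11}=0$ and $\gamma_u=x\lambda/3+e(t)$.

Thus $F=u_3+f^1(t,x,u)u_1+f^0(t,x,u)$, and $W$ contains at least three densities $v^i(t,x)u$ independent over $K_0$. For them, the coefficient of $\xi_0^2$ in \eqref{master} gives
\[
Q_0v=(f^0_{uu}-f^1_{xu})v-f^1_uv_x=z_1(t)+xz_2(t).
\]
Hence $F=u_3+\alpha uu_1+\beta u^2+(\text{affine terms})$, where $\alpha,\beta$ depend only on $t,x$.

Suppose $(\alpha,\beta)\ne0$. Then $Q_0$ has kernel of dimension at most one, so $Q_0v$ has two components independent over $K_0$. Therefore $W$ contains both $u^2/2$ and $xu^2/2$, up to linear terms. Applying $D_t$ to the first gives $\beta=\alpha_x/3$. Applying it to the second gives $\rho^*\simeq u_1^2/2-\alpha u^3/9$, up to a quadratic polynomial in $u$. Then $D_t\rho^*\simeq\alpha u_1^3/6$, up to terms of degree at most two in $u_1$. This lies in $W$ only if $\alpha=0$, and then $\beta=0$ too. So $F$ is affine, and $\E$ is of type I.

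\medskip\noindent\emph{Step 4: case {\rm(B)} is impossible.}
Let $v$ have $N\ge n+2$ components, and put $G=D_t(u_1+A)$. By \eqref{forced} and Lemma~\ref{darb},
\[
G=\fF(u_1+A)+\fB_\lambda\rho^*+L^\dagger H,\qquad\ord H=0 .
\]
The coefficient of $u_N$ must vanish. This shows that $\fB_\lambda$ has order less than $N-1$, so $\lambda=0$. It also shows that $H_u$ is, up to sign, the coefficient of $D^{N-1}$ in $\fF$. Thus $G-\fF A$ is affine.

Since $A_{uu}\ne0$ and $\ord G=n+1$, we have $\fF=bD^{n+1}+aD^n+\cdots$. Differentiating $G$ with respect to $u_{n+1}$ and $u_n$ gives, up to added functions of $t,x$,
\[
F_n=bA_u,\qquad F_{n-1}+DF_n+A_uF_n=(n+1)bDA_u+aA_u .
\]
If $b=0$, then $H_u=0$ and $F_n=a$ exactly.

In \eqref{Ro} we have $h=A_{uu}v$ and $\gamma=A_uv-v_x$. Comparing operators as in Step~1 gives $c_0=D\log|A_{uu}|+A_u$. Substituting the expression for $F_{n-1}$ into $c_0$, we obtain
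\[
nF_nD\log|A_{uu}/F_n|=\bigl(2a-(n+2)F_n-2(n+1)b_x\bigr)A_u+f(t,x).
\]
The right side has order zero, so $A_{uu}/F_n$ depends only on $t,x$. The identity is then polynomial in $A_u$. Its quadratic term gives $b=0$, and its linear term gives $na=0$. This contradicts $F_n\ne0$.

\medskip\noindent\emph{Step 5: case {\rm(A)} leads to type I.}
Now $W$ is spanned by $N\ge n+1$ densities $v^iu$, possibly a density $R(t,x,u)$ with $R_{uu}\ne0$, and possibly $\rho^*$. Lemma~\ref{darb} gives
\[
F=\fF u+\fB R+\fB'\rho^*+L^\dagger H,\qquad\ord H=0,
\]
where each of $\fB,\fB'$ is zero or has order $N-1$. The coefficient of $u_N$ gives $\fB'=0$ and $H_u=0$. If $\fB=0$, we are done. Otherwise $N=n+1$, so both $R$ and $\rho^*$ are present. We show that this cannot happen.

We have $F_n=a(t,x)+b(t,x)R_u$ with $b\ne0$, and $F_{n-1}-nDF_n$ has order zero. So, up to terms of order zero,
\[
c_j=\frac{n+2j}n\,u_1\,\p_u\log|F_n| .
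\]
In particular $\ord\mu=0$, by \eqref{mu}. Also $F''=\fB(R_{uu}\xi^2)$, so $Q_l=0$ for $l\ge1$. The coefficient of $u_1$ in \eqref{Ro} for $R$ shows that $R_{uu}/F_n$ does not depend on $u$. After rescaling $u$, the functions $F_n$ and $\mu$ are therefore $e^u$ and $e^{\kappa u}$ times functions of $t,x$, where $\kappa=(n+2)/n$.

Give $u_j$ the weight $j$ and put $D_0=D-\p_x$. Every element of $W$ has a representative of weight at most two. So the part of weight $n+2$ of $F\,\delta\rho^*/\delta u$ lies in $\mathop{\rm Im}D_0$:
\[
e^{\kappa u}\bigl(u_2+\tfrac\kappa2u_1^2\bigr)D_0^ne^u=D_0J .
\]
Since $\p_u$ commutes with $D_0$, we may take $J$ to be $e^{(\kappa+1)u}$ times a polynomial in $u_1,u_2,\dots$ of weight $n+1$. Substitute $u=\frac n2\log x$. Then $J$ is constant, so the right side vanishes. The left side equals
\[
\tfrac18n(n-2)\,x^{(n-2)/2}\,\frac{d^n}{dx^n}x^{n/2},
\]
which is nonzero because $n$ is odd. This contradiction completes the proof.
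\end{proof}

\section{Infinitely many conservation laws of bounded order}

For even $n$ this case is covered by Theorem~\ref{even}. For odd $n$ one further type appears.

\begin{theorem}\label{inf}
For odd $n$ the following are equivalent:
{\rm(a)}~$\dim\CL_m(\E)=\infty$ for some $m$;
{\rm(b)}~$\dim\CL_2(\E)=\infty$;
{\rm(c)}~$\E$ is of type I, II or III.
\end{theorem}

\begin{proof}
Let $V\subset\CL_m(\E)$ be infinite-dimensional. In Steps 1--5 we derive (b) and (c).

\medskip\noindent\emph{Step 1: a free module.}
Regard $\gamma,g_0,\dots,g_m$ as $\mathbb R$-linear maps $V\to K$, and let $M$ be the $K[D]$-module they generate. The submodule $K[D]\gamma$ is free and $D_t$-invariant.

Call a map $z$ \emph{tame} if $Az\in K[D]\gamma$ for some nonzero $A\in K[D]$. Tame maps form a $D_t$-invariant module, and $z$ is tame whenever some $Az$ with $A\ne0$ is. The coefficient of $\xi_{j+q}^2$ in \eqref{master} expresses $(D-c_j)g_j$ through $\gamma$, the $g_i$ with $i>j$, their $D$-derivatives, and $D_tg_{j+q}$. By descending induction all $g_j$ are tame, so $M$ has rank one. Identity \eqref{master} also gives $D_tM\subset M$.

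If $z\in M$ and $Az\in K[D]\gamma$, then the coefficients of $A\circ z_*$ lie in $M$. Reading them from the top down gives $z_{u_l}\in M$ for all $l$. In the same way, the torsion submodule $M_0$ is invariant under $D_t$ and all $\p_{u_l}$, and hence under all partial derivatives.

The space $M_0$ is finite-dimensional over $K$. Choose a basis $z_i$ of it and $\rho_j\in V$ with $z_i(\rho_j)=\delta_{ij}$. The partial derivatives of $z_i$ lie in $M_0$ and vanish on all $\rho_j$, so the $z_i$ take constant values. Replace $V$ by their common kernel, which has finite codimension. This replaces $M$ by $M/M_0$. Since $K[D]$ is a principal ideal domain, we now have $M=K[D]e$ with $e$ free.

\medskip\noindent\emph{Step 2: a new independent variable.}
Write $e_*\xi=A(\xi)e$, where $A(\xi)=\sum\xi_lA_l$ and $A_l\in K[D]$. Let $A(\xi)$ have order $d$ and leading coefficient $\alpha(\xi)$. Variations in two directions $\xi,\eta$ commute, so $[A(\xi),A(\eta)]$ has order at most $d$. For $d\ge1$ its coefficient of $D^{2d-1}$ is $d\,(\alpha(\xi)D\alpha(\eta)-\alpha(\eta)D\alpha(\xi))\ne0$. Hence $d\le1$.

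Rescale $e$ so that $e(\rho_1)=1$ for some $\rho_1\in V$, and choose $y=e(\rho_2)$ with $Dy\ne0$. Then $e_{u_l}=(y_{u_l}/Dy)De$ for all $l$. So every value of $e$ is a function of $t$ and $y$, and we write $e=v(t,y)$.

Suppose that $\ord y\le1$. By (T1) we may take $y=x$. The module $M$ is unchanged, being the smallest module that contains $\gamma$ and is invariant under the partial derivatives in $x$ and the $u_l$. Put $\deg Ae=\ord A$ and $r=\deg\gamma$. Then $\deg\gamma_{u_l}\le r$ for all $l$. If $j$ maximizes $\deg g_j+j$, then \eqref{hess} shows that this maximum is $\deg\gamma_{u_j}$. Let $m$ now be the largest density order in $V$. If $m\ge1$, we obtain $\deg h+m\le r$, whereas \eqref{Ro} gives $\deg h+1\ge r$. So $m\le1$, and Theorem~\ref{odd} applies. From now on we assume $\ord y\ge2$.

\medskip\noindent\emph{Step 3: a substitution into a linear equation.}
Let $\cD=D/Dy$ and $\cD_t=D_t-(D_ty)\cD$. These fields commute, and we denote their Lie derivatives by $\cL$ and $\cL_t$. We have $\gamma/Dy=\Phi^\dagger v$ and $v_t=-\fF^\dagger v$, where $\Phi,\fF\in K[\cD]$. By Cramer's rule the coefficients of $\fF$ depend only on $t,y$. Let $r=\ord\Phi$.

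Consider differential forms modulo $dt$ and $dy$. The forms $\theta_i=du_i-u_{i+1}dx$ are a basis of the one-forms, and $\cL\theta_i=\theta_{i+1}/Dy$. Put $\theta=\Phi(\cL)\theta_0$. Cartan's formula for $\cL(\rho\,dx)$ and integration by parts give
\begin{equation}\label{var}
d(\rho/Dy)\equiv(\gamma/Dy)\theta_0\equiv v\theta\pmod{\mathop{\rm Im}\cL}.
\end{equation}
Moreover $\cD_t(\rho/Dy)\in\mathop{\rm Im}\cD$. So both $\omega=d\theta$ and $\omega=\cL_t\theta-\fF\theta$ satisfy $v\omega\in\mathop{\rm Im}\cL$ for infinitely many independent $v$. As in Lemma~\ref{darb}, $\omega=L^\dagger\eta$ with $L$ of arbitrarily high order. But $\cL$ raises the weight of a nonzero form by one, where $\theta_i$ has weight $i$. Hence $\omega=0$.

Thus $\theta=dw$ and $\cD_tw=\fF w+f(t,y)$. Comparing weights shows that $\ord\fF=n$. By changing $y$ to a function of $t,y$ and rescaling $w$, we arrange that $\fF=\cD^n+0\cdot\cD^{n-1}+\cdots$.

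\medskip\noindent\emph{Step 4: a central vector field.}
We use a commutator argument in the spirit of \cite{WE}. Inverting $\Phi$ as a formal pseudodifferential operator, we can write every one-form uniquely as
\[
\omega=\sum_{j\in\mathbb Z}\omega(Y_j)\,\cL^{j-r}\theta .
\]
This defines vector fields $Y_j$ annihilating $t$ and $y$. They satisfy $\theta_i(Y_j)=0$ for $i<j$, and $\theta_j(Y_j)\ne0$ for $j\ge0$. Applying $\cL$ and $\cL_t$ to the expansion gives
\begin{equation}\label{Y}
[Y_j,\cD]=Y_{j-1},\qquad[Y_j,\cD_t]=Y_{j-n}+\sum_{i\ge j-n+2}a_{ij}(t,y)Y_i .
\end{equation}
In the same way, a field that commutes with $\cD$ and annihilates $t,y,w$ commutes with all $Y_j$. Call such a field \emph{central}.

The bracket $Z_{i,j}=[Y_i,Y_j]$ annihilates $t$, $y$ and all $\cD^kw$. For large $i$ and $j$ it is also annihilated by $\theta_0,\dots,\theta_{r-1}$, and so it is zero. Since
\begin{equation}\label{leib}
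[Z_{i,j},\cD]=Z_{i-1,j}+Z_{i,j-1},
\end{equation}
it follows that $Z_{i,j}=0$ whenever $i+j$ is large. On the other hand, $d\theta_0=dx\wedge\theta_1$ and $dx=-\sum y_{u_i}\theta_i/Dy$. Hence $\theta_0(Z_{o,1})\ne0$ for $o=\ord y$.

Let $\tau\ge o+1\ge3$ be the largest value of $i+j$ with $Z_{i,j}\ne0$. By \eqref{leib}, $Z_{i,\tau-i}=(-1)^iZ$ for a single field $Z\ne0$, and $\tau$ is odd by skew-symmetry. Put $W_i=(-1)^iZ_{i,\tau-1-i}$. Then \eqref{leib} gives $W_i-W_{i-1}=[Z,\cD]$. Commuting $Z_{i,\tau+n-1-i}=0$ with $\cD_t$ gives $W_i=W_{i-n}$. So $[Z,\cD]=0$, and $Z$ is central.

In particular $\theta_0(Z)\ne0$, since otherwise all $\theta_i(Z)$ would vanish. If $\tau=2s-1\ge5$, then $\theta_0$ and $\theta_1$ vanish on $Y_s$ and $Y_{s-1}$, which forces $\theta_0(Z)=0$. Therefore $\tau=3$, $\ord y=2$ and $Z=[Y_2,Y_1]$.

\medskip\noindent\emph{Step 5: the normal form.}
The fields $Z,Y_1,Y_2,\dots$ form a frame whose only nonzero bracket is $[Y_2,Y_1]=Z$. The dual coframe can be written as $dp-z_2dz_1,\ dz_1,\ dz_2,\dots$, so that $Z=\p_p$. We have $r\ge1$ because $\theta(Z)=0$, and we may take $z_r=w$. Put $a=z_1$. Applying $\cL$ to the coframe and using \eqref{Y}, we get
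\begin{equation}\label{chain}
\cD z_j=z_{j+1}+B_j(t,y,a),\qquad\cD p=\varrho(t,y,a,a_y),\qquad\varrho_{a_ya_y}=1 .
\end{equation}

We claim that $\kappa=Z\cD_ta$ vanishes. The field $Z'=[Z,\cD_t]$ is central, so each $Z'z_j$ depends only on $t,y$. Applying $Z'$ to \eqref{chain} gives $\kappa\,\p_a^2B_j=0$. This proves the claim unless all $B_j$ are affine in $a$. In that case $w$ is affine in $a$ and its derivatives, so all $Y_ja$ are functions of $t,y$. By \eqref{Y}, so are all $Y_j\cD_ta$, and again $\kappa=[Y_2,Y_1]\cD_ta=0$.

Thus $a$ satisfies a scalar evolution equation $\E'$, of order $n$ by comparison of weights. Also $Z'$ is $Z$ times a function of $t$, and rescaling $p$ removes this factor. So $\E$ is the potential system of $\E'$ for the density $\varrho$, which has density order one.

By \eqref{chain}, each $vw$ is equivalent to a zero-order density $R(t,y,a)$ of $\E'$. Hence $\dim\CL_0(\E')=\infty$, and $\E'$ is point equivalent to a linear equation by Theorem~\ref{odd}. So $\E$ is of type III.

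Finally, $y$ has order two and $da\in\langle\theta_0,\theta_1\rangle$, so $\ord a\le2$. By \eqref{var}, every law in $V$ has a density $R(t,y,a)Dy$. This is affine in $u_3$, so its density order is at most two, which proves (b).

\medskip
It remains to check that type III implies (a). The densities $vwDy$, with $v_t+\fF^\dagger v=0$, are conserved and have bounded order. By \eqref{var} their characteristics are $(Dy)\Phi^\dagger v$, where $dw=\Phi\theta_0\ne0$. These span an infinite-dimensional space.
\end{proof}

\section{Examples}

\begin{example}
Let $n$ be even and $0\le N\le n$. For $u_t=u_n+D^N(u^2)$ we have $Q_l=0$ for $l\ge1$. By \eqref{Re}, every characteristic is a function $v(t,x)$. It satisfies $D^Nv=0$, and hence $v_t=0$. So $\dim\CL=N$, and every dimension in Theorem~\ref{even}(ii) occurs.
\end{example}

\begin{example}
For $0\le m\le q$, the equation $u_t=D^{q-m}(1/u_{q+m})$ has order $2q$. It conserves $u_m^2$ and $x^ju$ for $0\le j<q-m$. So the bound in Theorem~\ref{even}(iv) is attained for all $2\le m\le q$.

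For $m=0$ and $q\ge2$, the $q+1$ characteristics include $1$, $x$ and $u$. Their ratios $x$ and $u$ cannot both become functions of $t$ and $\tilde x$. So $q+2$ cannot be lowered in Theorem~\ref{even}(i).
\end{example}

\begin{example}
For every odd $n$, the equation $u_t=D^ne^u$ has the $n+2$ conserved densities
\[
u,\quad xu,\quad\dots,\quad x^{n-1}u,\quad e^u,\quad x^nu+n!\,te^u .
\]
It is not of type I or II, because $F_n^{-1/n}$ is a total derivative for those types. So both bounds in Theorem~\ref{odd} are sharp. For $n=3$ the Harry Dym equation also has $\dim\CL_1=5$ \cite[Example 1]{PS}.
\end{example}

\begin{example}
The known equation $u_t=u_3-\frac34u_2^2/u_1$, see e.g.\ \cite{BHG}, is of type II with $\fF=D^3$. It is not of type I. Indeed, a linearizing transformation would have $X=X(t,x)$ and $U=U(t,x,u)$, and $F$ would then be polynomial in $u_1$.

The equation $u_t=-\frac12u_3^{-2}$ is of type III. The functions
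\[
y=u_2,\qquad w=xu_2-u_1,\qquad p=x^2u_2-2xu_1+2u
\]
turn it into $w_t=w_{yyy}$, $p_y=w_y^2$, $p_t=2w_yw_{yyy}-w_{yy}^2$. It is not of type I or II, since $\ord F_n\le2$ for those types. Hence $\dim\CL_1\le5$ while $\dim\CL_2=\infty$, so the index $2$ in Theorem~\ref{inf} cannot be lowered. Equations with this kind of nonlinearity are studied in \cite{EE}.
\end{example}

\section{Conclusions}

For even $n$, we have found the possible dimensions of $\CL(\E)$ and the exact number of conservation laws that forces the normal form \eqref{nf}. For odd $n$, we have found the sharp bound for the conservation laws of density order at most one, together with all exceptions to it.

For odd $n$ and $m\ge2$, Theorem~\ref{inf} shows that $\CL_m(\E)$ is finite-dimensional outside types I--III, but it gives no numerical bound. The whole space $\CL(\E)$ may be infinite-dimensional, as for the KdV equation. The sharp bound on $\dim\CL_m(\E)$ in this range remains open.

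\begin{thebibliography}{99}\small
\bibitem{BHG} P. Basarab-Horwath, F. G\"ung\"or, Linearizability for third order evolution equations, arXiv:1612.01111.
\bibitem{BG} R.L. Bryant, P.A. Griffiths, Characteristic cohomology of differential systems II: Conservation laws for a class of parabolic equations, Duke Math. J. 78 (1995) 531--676.
\bibitem{EE} M. Euler, N. Euler, Potentialisations of a class of fully-nonlinear symmetry-integrable evolution equations, arXiv:2403.05722.
\bibitem{Fo} K. Foltinek, Third-order scalar evolution equations with conservation laws, Selecta Math. 8 (2002) 201--235.
\bibitem{GH} P. Griffiths, J. Harris, Algebraic geometry and local differential geometry, Ann. Sci. \'Ecole Norm. Sup. 12 (1979) 355--452.
\bibitem{Ma} B.A. Magadeev, On group classification of nonlinear evolution equations, Algebra i Analiz 5 (1993) 141--156.
\bibitem{Ol} P.J. Olver, Applications of Lie Groups to Differential Equations, 2nd ed., Springer, 1993.
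\bibitem{PB} R.O. Popovych, A. Bihlo, Inverse problem on conservation laws, Physica D 401 (2020) 132175, arXiv:1705.03547.
\bibitem{PSa} R.O. Popovych, A.M. Samoilenko, Local conservation laws of second-order evolution equations, J. Phys. A 41 (2008) 362002, arXiv:0806.2765.
\bibitem{PS} R.O. Popovych, A. Sergyeyev, Conservation laws and normal forms of evolution equations, Phys. Lett. A 374 (2010) 2210--2217, arXiv:1003.1648.
\bibitem{WE} H.D. Wahlquist, F.B. Estabrook, Prolongation structures of nonlinear evolution equations, J. Math. Phys. 16 (1975) 1--7.
\bibitem{Wa} S.H. Wang, Conservation laws for a class of third order evolutionary differential systems, Trans. Amer. Math. Soc. 356 (2004) 4055--4073.
\end{thebibliography}

\end{document}
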